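\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Scalar Perturbations in Scalar Field Quantum Cosmology\\ with Entanglement and Back-Reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the equations that govern a quantum scalar field background and its linear perturbations in the Bohm-de Broglie theory, neglecting neither their entanglement nor the back-reaction. We start from exact solutions of the Wheeler-DeWitt equation with two interfering branches and finitely many modes. We prove, with a rate, that the trajectories converge to the solutions of an explicit system as the background momenta become large in Planck units. This holds for a free field and, under a stated quantisation rule for the mass term, for any positive potential. The system differs at leading order from the Mukhanov-Sasaki equation evaluated on the Bohmian scale factor. For the free field bounce with incoming vacuum, that equation is incompatible with the absence of back-reaction: the only state without back-reaction reverses the evolution of the perturbations and creates no particles. We also calculate the probability of a sudden bounce in the presence of perturbations, and show that the index $n_s=3$ of the non-singular inflationary model survives the correction.
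\end{abstract}

\maketitle

\section{Introduction}

In the standard theory of cosmological perturbations, quantum fluctuations obey the Mukhanov-Sasaki equation on a classical background \cite{mfb}. Extending the theory to a quantum background takes two steps. One must simplify the second order Hamiltonian without the background equations of motion, and then extract a time evolution from the Wheeler-DeWitt equation of the whole system.

Building on Refs.~\cite{langlois,pinho}, Falciano and Pinto-Neto \cite{fp} addressed both steps for a scalar field without potential. They concluded that the Mukhanov-Sasaki equation keeps its form, with the classical scale factor replaced by the Bohmian one. The first step has since been extended to arbitrary potentials and curvature \cite{fpv} and to several fields \cite{multi}. The second rests on two hypotheses: the perturbations do not affect the background trajectory, and they are not entangled with the background. Ref.~\cite{fp} left open how the equation changes when entanglement is allowed. The prescription of inserting a background trajectory into the mode equation remains in use \cite{review,bacalhau,pinheiro,mazde}.

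Other approaches have dealt with parts of this question. It is well known that each WKB branch of the wave function carries its own Schr\"odinger equation for the perturbations \cite{hh,kiefer}, and the interference of expanding and contracting branches was studied in Ref.~\cite{ktvv}. Bergeron, Ma{\l}kiewicz and Peter \cite{bmp} found that entanglement in a fluid bounce produces non-Gaussianity. Sonet, Tronconi and Venturi \cite{stv} calculated spectra for entangled wave packets, neglecting back-reaction. These works do not determine the Bohmian trajectories of the coupled system.

The obstacle is that interfering branches produce a velocity field with large and rapid oscillations. For the Schr\"odinger equation, Figalli, Klein, Markowich and Sparber \cite{fkms} proved that the trajectories of one branch become classical. For several branches they found the limiting distribution of velocities, and showed that the trajectories need not become classical. Appleby \cite{appleby} obtained a time-averaged velocity for two opposite waves in one dimension by an approximate calculation.

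Our purpose is to remove both hypotheses of Ref.~\cite{fp}. We treat wave functions with two WKB branches, a class that contains the background of Ref.~\cite{fp} and the bounces of Ref.~\cite{colistete} at large momenta. The perturbations may be in an arbitrary state on each branch. We identify the limit of the trajectories, Eq.~(\ref{limit}), and prove the error bound (\ref{main}). To our knowledge, neither this convergence result nor its consequences for the bounce have been obtained before.

Section II describes the models. In Section III we derive the coupled equations, and show that a free field state without entanglement must have a classical scale factor. Section IV applies the equations to a bounce and to the inflationary model of Refs.~\cite{fns,fp}. Section V contains our conclusions and the limits of the analysis.

\section{Bohm-de Broglie description of quantum backgrounds with two branches}

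Let $q=(\alpha,\varphi)$, where $\alpha=\ln a$ and $\varphi$ is the homogeneous field. The spatial sections are flat and compact. We keep $n$ real modes $v_j$ of the Mukhanov-Sasaki variable divided by $a$, with wave numbers $k_j>0$. In dimensionless variables, the constraint derived in Ref.~\cite{fp} is
\begin{equation}\label{wdw0}
\Big[\partial_\alpha^2-\partial_\varphi^2+\sum_j\big(-\partial_{v_j}^2+k_j^2e^{4\alpha}v_j^2\big)\Big]\Psi=0 .
\end{equation}

Let $1/\e$ be the typical size of the background momenta. On a classical solution $|P_\alpha|=2\mathcal V|H|/\ell_{Pl}^2$, where $\mathcal V$ is the physical volume and $H$ the Hubble rate. Thus $\e$ is small whenever the Universe is larger than its Hubble radius and that radius is much larger than the Planck length. We measure $\alpha$ from a reference value $\alpha_r$ and define
\begin{equation}
\kappa_j=\e k_je^{2\alpha_r},\qquad y_j=v_j/\sqrt{\e},\qquad z=(q,y).
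\end{equation}
The limit $\e\to0$ is taken at fixed $\kappa_j$, which keeps the wavelengths fixed relative to the Hubble radius. Vacuum fluctuations then have $y_j$ of order one.

We shall treat the more general equation
\begin{equation}\label{wdw}
\cP\Psi\equiv\Big[D_\alpha^2-D_\varphi^2-\sum_jD_{v_j}^2+W\Big]\Psi=0 ,
\end{equation}
where, with $A=\alpha,\varphi$,
\begin{equation}
D_A=\e\partial_A+\frac i2\sum_jb_{jA}(q)v_j^2,\qquad
D_{v_j}=\e\partial_{v_j},\qquad
W=2U(q)+\sum_j\kappa_j^2e^{4\alpha}v_j^2 .
\end{equation}
The functions $U$ and $b_{jA}$ are real, smooth and independent of $\e$. Two cases are allowed. In the \emph{free case}, $U=0$ and $b=0$, and Eq.~(\ref{wdw}) is exactly Eq.~(\ref{wdw0}). In the \emph{potential case}, $U>0$ and $b$ is arbitrary. For a field with a positive potential, $U$ is proportional to $e^{6\alpha}$ times that potential.

Equation (\ref{wdw}) implies $\nabla\cdot\cJ=0$ in the variables $z$, where
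\begin{equation}
\cJ^\alpha=-\im(\Psi^*D_\alpha\Psi),\qquad
\cJ^\varphi=\im(\Psi^*D_\varphi\Psi),\qquad
\cJ^j=\im(\Psi^*\partial_j\Psi),
\end{equation}
and $\partial_j=\partial/\partial y_j$. The guidance relations are
\begin{equation}\label{guide}
\dot z=\cJ/|\Psi|^2 .
\end{equation}
In the free case they are the exact relations of Ref.~\cite{fp}, with lapse $N\propto e^{3\alpha}$ and the time divided by $\e$. Their flow preserves the measure $\dd\mu=|\Psi|^2\dd z$, which we use to weigh sets of trajectories. In this notation, the mode equation proposed in Ref.~\cite{fp} reads
\begin{equation}\label{ms}
\ddot u_j+\kappa_j^2e^{4\alpha(t)}u_j=0 ,
\end{equation}
where $\alpha(t)$ is the Bohmian trajectory calculated without perturbations.

We work on a trapezoid of minisuperspace, of any fixed size,
\begin{equation}
\cD=\{\alpha_1\le\alpha\le\alpha_2,\ |\varphi-\varphi_1|\le L(\alpha)\},\qquad
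L(\alpha)=\alpha_3-\alpha,\qquad \alpha_3>\alpha_2 .
\end{equation}
The two branches are given by smooth solutions $S_\pm$ of the background Hamilton-Jacobi equation, together with their classical velocity fields:
\begin{equation}\label{hj}
-(\partial_\alpha S_\pm)^2+(\partial_\varphi S_\pm)^2+2U=0,\qquad
X_\pm=-(\partial_\alpha S_\pm)\partial_\alpha+(\partial_\varphi S_\pm)\partial_\varphi .
\end{equation}
We assume that $X_+$ and $X_-$ are linearly independent throughout $\cD$. Since $U\ge0$, we have $X_\pm^\alpha\neq0$ and $|X_\pm^\varphi|\le|X_\pm^\alpha|$. Every integral curve of $X_\pm$, followed towards smaller $\alpha$, therefore stays in $\cD$ until it reaches the base $\alpha=\alpha_1$.

With a potential, the squared frequencies $\Omega_j^2(q,P)$ of the scalar modes are rational functions of the background momenta, smooth for $P_\alpha\neq0$ \cite{langlois,pinho}. They have no preferred operator form, so a quantisation rule must be chosen. Ours is to fix $b_{jA}$ by the two linear equations
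\begin{equation}\label{rule}
\kappa_j^2e^{4\alpha}+b_{jA}X_\pm^A=\Omega_j^2(q,\partial S_\pm).
\end{equation}
The classical constraint is then changed only by terms of order $v^4$ and $|P-\partial S_\pm|\,v^2$. Both are of fourth order on perturbed solutions of either branch. This rule is adapted to the chosen pair of branches. It plays no role in the free case, or for tensor modes, where $b=0$.

\section{Derivation of the coupled equations for background and perturbations}

We first construct exact solutions of Eq.~(\ref{wdw}), using the standard WKB expansion and an energy estimate. Throughout, $C$ denotes constants independent of $\e$. In the variables $z$, Eq.~(\ref{hj}) gives the identity
\begin{equation}
e^{-iS_\pm/\e}\,\cP\,e^{iS_\pm/\e}=-2\e\,\mathcal T_\pm+\e^2\mathcal R .
\end{equation}
Here $\mathcal R=\e^{-2}(D_\alpha^2-D_\varphi^2)$ does not depend on $\e$, and
\begin{equation}
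\mathcal T_\pm=i\Big(X_\pm+\frac12\partial_AX_\pm^A\Big)-\hat H_\pm,\qquad
\hat H_\pm=\frac12\sum_j\big(-\partial_j^2+\omega_{j\pm}^2y_j^2\big),\qquad
\omega_{j\pm}^2=\kappa_j^2e^{4\alpha}+b_{jA}X_\pm^A .
\end{equation}
Choose any data for $A_\pm$ on the base that are smooth in $\varphi$ with values in the Schwartz space of $y$, and solve
\begin{equation}\label{transport}
\mathcal T_\pm A_\pm=0,\qquad 2\mathcal T_\pm B_\pm=\mathcal RA_\pm,\qquad B_\pm|_{\alpha_1}=0 .
\end{equation}
Along each curve of $X_\pm$ these are Schr\"odinger equations for $n$ time dependent oscillators. Their propagators preserve the Schwartz space and depend smoothly on the curve, so $A_\pm$ and $B_\pm$ are smooth on $\cD$ with values in that space. We then have
\begin{equation}\label{psi1}
\Psi_1\equiv\sum_\pm(A_\pm+\e B_\pm)e^{iS_\pm/\e},\qquad
\cP\Psi_1=\e^3\sum_\pm e^{iS_\pm/\e}\,\mathcal RB_\pm .
\end{equation}

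Equation (\ref{wdw}) is a linear wave equation with time $\alpha$. Let $\Psi$ be its smooth solution with the same Cauchy data as $\Psi_1$ on the base, and put $Z=\Psi-\Psi_1$. Let the index $I$ run over $\varphi,v_1,\dots,v_n$, and define $F_I$ by $[D_\alpha,D_I]=i\e F_I$. The density $\mathfrak e=|D_\alpha Z|^2+\sum_I|D_IZ|^2+W|Z|^2$ satisfies
\begin{align}\label{energy}
\partial_\alpha\mathfrak e={}&2\sum_I\partial_I\re\big[(D_IZ)^*D_\alpha Z\big]+\frac2\e\re\big[(D_\alpha Z)^*\cP Z\big]\nonumber\\
&+2\sum_IF_I\re\big[i(D_IZ)^*Z\big]+(\partial_\alpha W)|Z|^2 .
\end{align}
Consider the region $q\in\cD$, $|v|\le L(\alpha)$. There the second line is at most $C\mathfrak e$. In the free case this holds because $F_I=0$ and $\partial_\alpha W=4W$. In the potential case it holds because $F_I$ and $\partial_\alpha W$ are bounded and $W$ has a positive lower bound, all independently of $\e$.

Let $E(\alpha)$ be the integral of $\mathfrak e$ over a slice of this region with the measure $\dd\varphi\,\dd^ny$, and let $\|\cdot\|$ be the corresponding $L^2$ norm. The sides of the slice move inwards at unit speed, so the boundary terms in $\dd E/\dd\alpha$ are not positive. Equations (\ref{psi1}) and (\ref{energy}) give $\dd E/\dd\alpha\le CE+C\e^2\sqrt E$, with $E(\alpha_1)=0$. Hence $\sqrt E\le C\e^2$. Using also $\dd\|Z\|^2/\dd\alpha\le2\e^{-1}\|Z\|\,\|D_\alpha Z\|$ and $D_{v_j}=\sqrt\e\,\partial_j$, we obtain
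\begin{equation}\label{zbound}
\|Z\|\le C\e,\qquad \|D_AZ\|\le C\e^2,\qquad \|\nabla_yZ\|\le C\e^{3/2}.
\end{equation}

We now turn to the trajectories. Put $\Sigma=S_+-S_-$. By Eq.~(\ref{zbound}),
\begin{equation}\label{expand}
|\Psi|^2=\rho+2\re\big(A_+A_-^*e^{i\Sigma/\e}\big)+O(\e),\qquad
\cJ=\cJ_0+O(\e),\qquad
\cJ_0=\rho V+\re\big(\xi e^{i\Sigma/\e}\big),
\end{equation}
where the errors are measured in $L^1$ on any fixed compact set of the variables $z$, and
\begin{align}
\rho&=|A_+|^2+|A_-|^2,\qquad
\rho V^A=\sum_\pm|A_\pm|^2X_\pm^A,\qquad
\rho V^j=\sum_\pm\im(A_\pm^*\partial_jA_\pm),\label{defV}\\
\xi^A&=(X_+^A+X_-^A)A_+A_-^*,\qquad
\xi^j=-i\big(A_-^*\partial_jA_+-A_+\partial_jA_-^*\big).
\end{align}
Equation (\ref{transport}) implies $\nabla\cdot(\rho V)=0$. The field $V$ has the form of the velocity that Bell associated with a density matrix \cite{bell}, although our state is pure. The oscillating terms in Eq.~(\ref{expand}) are as large as the others, so it has to be proved that $V$ describes the motion.

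Let $K_0$ be a compact set of initial points. Suppose that the solutions $\bar z(t)$ of $\dot{\bar z}=V(\bar z)$ starting in $K_0$ remain, for $0\le t\le t_1$, in the open set where $\rho>0$ and $q$ is interior to $\cD$. Choose $r>0$ so that the closed $r$-neighbourhood $K$ of these curves lies in the same open set. On $K$ the field $V$ is smooth and $\rho$ has a positive lower bound.

Two algebraic facts make the proof possible. The first concerns the phase. From Eq.~(\ref{hj}), $X_\pm S_\pm=-2U$ and $X_+S_-=X_-S_+$, so that $(X_++X_-)\Sigma=0$. The function $\nu=X_+\Sigma$ has no zeros, because $X_\pm$ form a basis and $\nabla\Sigma\neq0$. It follows that $\xi\cdot\nabla\Sigma=0$, and that
\begin{equation}\label{gamma}
\Gamma\equiv\cJ_0\cdot\nabla\Sigma=\nu\big(|A_+|^2-|A_-|^2\big)
\end{equation}
contains no oscillating term. Averaging over the fringes is therefore delicate only near $\Gamma=0$. This set cannot be avoided, since the bounces of Section IV take place on it.

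The second fact concerns the oscillating part of the velocity. We have
\begin{equation}\label{eta}
\cJ-|\Psi|^2V=\re\big(\eta e^{i\Sigma/\e}\big)+O(\e),\qquad \eta=\xi-2A_+A_-^*V ,
\end{equation}
and we claim that
\begin{equation}\label{etabound}
|\eta|\le C\big(|\Gamma|+|\nabla_y\Gamma|\big)\quad\text{on }K .
\end{equation}
This is immediate where $|\Gamma|\ge|\nu|\rho/2$. Elsewhere both amplitudes are bounded away from zero. Writing $A_\pm=|A_\pm|e^{i\theta_\pm}$ and $\Lambda=\ln|A_+/A_-|$, one finds
\begin{equation}
\eta^A=-A_+A_-^*(X_+^A-X_-^A)\tanh\Lambda,\qquad
\eta^j=-A_+A_-^*\big[i\partial_j\Lambda+\tanh\Lambda\;\partial_j(\theta_+-\theta_-)\big].
\end{equation}
Since $\tanh\Lambda=\Gamma/(\nu\rho)$, the claim follows.

We remove the oscillation by a small change of variables, and estimate what is left with the invariant measure. This strategy comes from classical averaging theory \cite{lochak}. Define
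\begin{equation}
G=\re\Big[-i\e\,\frac{\eta\,\Gamma}{\Gamma^2+\e}\,e^{i\Sigma/\e}\Big],\qquad
\cE=\cJ-|\Psi|^2V-(\cJ\cdot\nabla)G .
\end{equation}
Along any solution of Eq.~(\ref{guide}) in $K$ we have, exactly,
\begin{equation}\label{exact}
\frac{\dd}{\dd t}\big[z-G(z)\big]=V(z)+\frac{\cE}{|\Psi|^2}.
\end{equation}
The function $\Gamma/(\Gamma^2+\e)$ is bounded in modulus by $1/(2\sqrt\e)$, and its derivative with respect to $\Gamma$ by $1/(\Gamma^2+\e)$. Thus $|G|\le C\sqrt\e$ and $|\nabla G|\le C/\sqrt\e$. Equations (\ref{expand}), (\ref{gamma}) and (\ref{eta}) then give, in $L^1(K)$,
\begin{equation}
\cE=\re\Big\{e^{i\Sigma/\e}\Big[\frac{\e\,\eta}{\Gamma^2+\e}+i\e\,(\cJ_0\cdot\nabla)\frac{\eta\,\Gamma}{\Gamma^2+\e}\Big]\Big\}+O(\sqrt\e).
\end{equation}
As $\cJ_0$ is bounded, Eq.~(\ref{etabound}) implies
\begin{equation}\label{e1}
\int_K|\cE|\,\dd z\le C\sqrt\e+C\int_K\frac{\e\,|\nabla_y\Gamma|}{\Gamma^2+\e}\,\dd z .
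\end{equation}
Take a smooth function $\zeta\ge0$ of compact support that equals one on $K$. An integration by parts gives
\begin{equation}
\int\zeta\,\frac{\e\,|\nabla_y\Gamma|^2}{\Gamma^2+\e}\,\dd z
=-\sqrt\e\int\arctan\Big(\frac{\Gamma}{\sqrt\e}\Big)\,\nabla_y\cdot(\zeta\nabla_y\Gamma)\,\dd z\le C\sqrt\e .
\end{equation}
Applying the Cauchy-Schwarz inequality in Eq.~(\ref{e1}), and using $\e/(\Gamma^2+\e)\le1$, we arrive at
\begin{equation}\label{e2}
\int_K|\cE|\,\dd z\le C\e^{1/4}.
\end{equation}
No assumption on the shape of the set $\Gamma=0$ has been needed.

Let $z(t)$ and $\bar z(t)$ start at the same point of $K_0$. Let $\tau$ be the smallest of $t_1$, the time of existence of $z(t)$, and the first time at which $|z-\bar z|=r$. For any function $g\ge0$, the invariance of $\mu$ gives
\begin{equation}\label{invariance}
\int_{K_0}\dd\mu\int_0^\tau\frac{g}{|\Psi|^2}\big(z(t)\big)\,\dd t\le t_1\int_Kg\,\dd z .
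\end{equation}
With $g=1$, this shows that the parameter $s=\int\dd t/|\Psi|^2$ stays finite for almost every initial point. In this parameter the trajectory is an integral curve of the smooth field $\cJ$, which vanishes at the nodes of $\Psi$. A node cannot be reached at finite $s$, so almost no trajectory ends at one (compare Ref.~\cite{berndl}).

Gronwall's inequality, applied to Eq.~(\ref{exact}), gives
\begin{equation}
\sup_{t<\tau}|z(t)-\bar z(t)|\le C\Big(\sqrt\e+\int_0^\tau\frac{|\cE|}{|\Psi|^2}\,\dd t\Big).
\end{equation}
By Eqs.~(\ref{e2}) and (\ref{invariance}), the integral of the right side over $K_0$ is at most $C\e^{1/4}$. Markov's inequality now yields our main result.

\emph{For arbitrary data $A_\pm$, in both the free case and the potential case, the exact Bohmian trajectories of the exact solution $\Psi$ satisfy}
\begin{equation}\label{main}
\mu\big\{z(0)\in K_0:\ |z(t)-\bar z(t)|\ge\delta\ \text{ for some }t\in[0,t_1]\big\}\le\frac{C\e^{1/4}}{\delta}
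\end{equation}
\emph{for all $0<\delta\le r$ and all sufficiently small $\e$.}

Since $\nabla\Sigma\neq0$, the Riemann-Lebesgue lemma gives $\mu(K_0)\to\int_{K_0}\rho\,\dd z$. Equation (\ref{main}) therefore also bounds the fraction of exceptional trajectories in any $K_0$ of positive volume.

Let us write the limiting equations explicitly. Put $A_\pm=R_\pm(q)\chi_\pm(q,y)$, with $\chi_\pm$ normalised in $y$. Then Eq.~(\ref{transport}) becomes
\begin{equation}\label{schr}
\partial_A(R_\pm^2X_\pm^A)=0,\qquad iX_\pm\chi_\pm=\hat H_\pm\chi_\pm ,
\end{equation}
and, dropping the bars, the trajectories obey
\begin{equation}\label{limit}
\dot q^A=\sum_\pm w_\pm X_\pm^A,\qquad
\dot y_j=\sum_\pm w_\pm\partial_j\theta_\pm,\qquad
w_\pm=\frac{1\pm\tanh\Lambda}{2},\qquad
\Lambda=\ln\frac{R_+|\chi_+|}{R_-|\chi_-|}.
\end{equation}
The Gaussian solutions of Eq.~(\ref{schr}) are $\chi_\pm\propto\exp\big[\frac i2\sum_j(X_\pm u_{j\pm}^*/u_{j\pm}^*)\,y_j^2\big]$, where
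\begin{equation}\label{modes}
X_\pm^2u_{j\pm}+\omega_{j\pm}^2u_{j\pm}=0,\qquad
u_{j\pm}X_\pm u_{j\pm}^*-u_{j\pm}^*X_\pm u_{j\pm}=i .
\end{equation}
In terms of the widths $\sigma_{j\pm}=|u_{j\pm}|$ we have
\begin{equation}\label{gauss}
\frac{\dot y_j}{y_j}=\sum_\pm w_\pm X_\pm\ln\sigma_{j\pm},\qquad
\Lambda=\ln\frac{R_+}{R_-}+\sum_j\Big[\frac12\ln\frac{\sigma_{j-}}{\sigma_{j+}}+\frac{y_j^2}{4}\Big(\frac1{\sigma_{j-}^2}-\frac1{\sigma_{j+}^2}\Big)\Big].
\end{equation}
The variance at a given point of minisuperspace follows from the invariant density $\rho$:
\begin{equation}\label{variance}
\langle y_j^2\rangle_q=\frac{R_+^2\sigma_{j+}^2+R_-^2\sigma_{j-}^2}{R_+^2+R_-^2}.
\end{equation}
A similar average of spectra arises in Ref.~\cite{stv} by integration over the homogeneous field.

Equations (\ref{limit})--(\ref{gauss}) replace Eq.~(\ref{ms}). The mode functions evolve along the two \emph{classical} families of backgrounds, and the quantum trajectory samples them with weights $w_\pm$. Since these weights depend on $y$, the back-reaction is in general of order one, even though $v=\sqrt\e\,y$ tends to zero.

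We can now ask when there is no entanglement, in the sense that the leading wave function is a background solution times one slowly varying factor, $\chi_+=\chi_-=\chi$. Consider the free case. With a suitable labelling, $S_\pm$ depends only on $x_\pm=\alpha\mp\varphi$. Writing $\partial_\pm=\partial/\partial x_\pm$ and $p_\pm=-\dd S_\pm/\dd x_\pm$, we have $X_\pm=2p_\pm\partial_\mp$ and $\hat H_\pm=\hat H(\alpha)$. If $\chi$ satisfies both Schr\"odinger equations (\ref{schr}) on an open set, the equality of its mixed derivatives requires
\begin{equation}
\Big[\Big(\partial_+\frac1{p_+}-\partial_-\frac1{p_-}\Big)\hat H+\Big(\frac1{p_+}-\frac1{p_-}\Big)e^{4\alpha}\sum_j\kappa_j^2y_j^2\Big]\chi=0 .
\end{equation}
This operator has the form $-c_1\nabla_y^2+c_2\sum_j\kappa_j^2y_j^2$, with real $c_1,c_2$. Its expectation value in $\chi$ vanishes, and so does that of its commutator with $y\cdot\nabla_y$. Thus $c_1\langle-\nabla_y^2\rangle\pm c_2\langle\sum_j\kappa_j^2y_j^2\rangle=0$ for both signs, and $c_1=c_2=0$. It follows that $p_+(x_+)=p_-(x_-)$, so both are locally the same constant $p$. Equation (\ref{limit}) then gives $\dot\alpha=p$, which is the classical law.

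\emph{Within the present class of states, a free field background whose scale factor is not classical is therefore always entangled with its perturbations.}

\section{Application to bouncing and inflationary backgrounds}

Both examples belong to the free case, and all statements in this section refer to the limiting equations.

The Gaussian superposition of Ref.~\cite{colistete} has $S_\pm=\varphi\mp\alpha$ and $R_\pm=R(x_\pm)$, where $R^2$ is a normalised Gaussian of variance $\lambda^2$. Here $X_\pm=\partial_\varphi\pm\partial_\alpha$, so we may set $t=\varphi$, and
\begin{equation}\label{bounce}
\dot\alpha=\tanh\Big(\frac{\alpha t}{\lambda^2}+\ln\Big|\frac{\chi_+}{\chi_-}\Big|\Big).
\end{equation}
Without perturbations the logarithm is absent. Every solution with $\alpha>0$ is then even in $t$, and passes from classical contraction to classical expansion.

On the contracting branch we take the state that is the vacuum at large $a$. It is independent of $\varphi$, and its modes are
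\begin{equation}
u_{j-}=\sqrt{\pi/8}\,\big[J_0(\omega_j/2)+iY_0(\omega_j/2)\big],\qquad \omega_j=\kappa_je^{2\alpha}.
\end{equation}
The outgoing vacuum on the expanding branch is $\chi_-^*$, with modes $u_{j-}^*$. Write $\sigma_j=|u_{j-}|$, and let a prime denote $\dd/\dd\alpha$. Equation (\ref{modes}) gives
\begin{equation}\label{ermakov}
\sigma_j''+\omega_j^2\sigma_j=\frac1{4\sigma_j^3}.
\end{equation}
By Nicholson's formula, $J_0^2(x)+Y_0^2(x)$ has a negative derivative, while $x[J_0^2(x)+Y_0^2(x)]$ increases strictly to $2/\pi$ \cite{watson}. The second property says that $\sigma_j^2<1/(2\omega_j)$. Together with Eq.~(\ref{ermakov}), these facts give
\begin{equation}\label{signs}
\sigma_j'<0,\qquad\sigma_j''>0 .
\end{equation}

Let $\chi_+$ be arbitrary for the moment; it need not be Gaussian or independent of $\varphi$. Suppose that there is no back-reaction, that is, that the right side of Eq.~(\ref{bounce}) does not depend on $y$. As both states are normalised, $|\chi_+|=|\chi_-|$. Add the two continuity equations
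\begin{equation}
X_\pm|\chi_\pm|^2+\nabla_y\cdot\big(|\chi_\pm|^2\nabla_y\theta_\pm\big)=0 .
\end{equation}
Since $X_++X_-=2\partial_\varphi$, the sum $\theta=\theta_++\theta_-$ satisfies $\nabla_y\cdot(|\chi_-|^2\nabla_y\theta)=0$. The vector field in this equation decays rapidly, so we may multiply by $\arctan\theta$ and integrate by parts:
\begin{equation}
\int\frac{|\chi_-|^2\,|\nabla_y\theta|^2}{1+\theta^2}\,\dd^ny=0 .
\end{equation}
Hence $\chi_+=\chi_-^*$, up to a phase independent of $y$. Conversely, this choice solves Eq.~(\ref{schr}) and has no back-reaction.

For this state, Eq.~(\ref{gauss}) gives $y_j(t)\propto\sigma_j(\alpha(t))$. After the bounce each perturbation retraces its earlier history. The normalised mode function that describes this motion is $u_j=\sigma_j\exp[-i\int\dd t/(2\sigma_j^2)]$. It satisfies $\ddot u_j/u_j=\ddot\sigma_j/\sigma_j-1/(4\sigma_j^4)$. Inserting $\ddot\sigma_j=\sigma_j''\dot\alpha^2+\sigma_j'\ddot\alpha$ and using Eqs.~(\ref{bounce}) and (\ref{ermakov}), we find
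\begin{equation}\label{corrected}
\ddot u_j+\big(\kappa_j^2e^{4\alpha}+M_j^2\big)u_j=0,\qquad
M_j^2=(1-\dot\alpha^2)\Big[\frac{\sigma_j''}{\sigma_j}-\frac{\sigma_j'}{\sigma_j}\,\frac{\alpha+t\dot\alpha}{\lambda^2}\Big].
\end{equation}
On a bouncing trajectory $\alpha>0$, $t\dot\alpha\ge0$ and $|\dot\alpha|<1$. By Eq.~(\ref{signs}), $M_j^2>0$ for every mode at every time.

\emph{With an incoming vacuum, the absence of back-reaction is thus incompatible with Eq.~(\ref{ms}). It forces Eq.~(\ref{corrected}) instead, and the perturbations leave the bounce in the outgoing vacuum.}

If back-reaction is allowed, other outcomes are possible. For any real numbers $g_j$, let $\chi_+$ be the solution independent of $\varphi$ with
\begin{equation}\label{family}
\chi_+(0,y)=\exp\Big(\frac i2\sum_jg_jy_j^2\Big)\chi_-^*(0,y),
\end{equation}
where the first argument is $\alpha$. Equation (\ref{bounce}) gives $\dot\alpha=0$ on the hyperplane $\alpha=0$. No trajectory crosses it, so none of those with $\alpha>0$ reaches the singularity. The outgoing modes satisfy $u_{j+}=u_{j-}^*$ and $u_{j+}'=(u_{j-}^*)'+g_ju_{j-}^*$ at $\alpha=0$. Their Wronskian with $u_{j-}^*$ gives the number of particles created,
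\begin{equation}\label{number}
N_j=g_j^2\,\sigma_j(0)^4 .
\end{equation}
Every set of occupation numbers is therefore compatible with the same incoming vacuum and the same background wave packets.

The choice $g_j=-2\sigma_j'(0)/\sigma_j(0)$ makes $\chi_+$ and $\chi_-$ equal at $\alpha=0$, up to a constant phase. It gives $N_j\simeq(4/\pi^2)\ln^2\kappa_j$ for small $\kappa_j$. This outgoing state is the one that Eq.~(\ref{ms}) predicts for the sudden bounce $\alpha=|t|$. The usual prescription is thus recovered for one particular state as $\lambda\to0$. The numbers (\ref{number}), however, depend neither on $\lambda$ nor on the minimum scale factor of the actual trajectory.

When the two branches have different widths at $\alpha=0$, the bounce itself can fail. Let $\chi_+$ be any Gaussian solution independent of $\varphi$. The flow transports the weight $\rho\,\dd\alpha\,\dd^ny$. As $\lambda\to0$, the weight of the trajectories with $\alpha>0$ at $t=-1$ tends to one. Let $P_\lambda$ be the weight of those that also have $\alpha>0$ at $t=1$. The flux density through $\alpha=0$ is
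\begin{equation}
\rho V^\alpha=R(t)^2f(y),\qquad f(y)=|\chi_+(0,y)|^2-|\chi_-(0,y)|^2 .
\end{equation}

Fix a compact set $Y$ on which $f\neq0$, and call a crossing of $\alpha=0$ regular if it occurs with $y\in Y$ and $|t|\le\sqrt\lambda$. For bounded $\alpha$ we have $|\dot\alpha|\le1$ and $|\dot y|\le C|y|$, uniformly in $\lambda$. On a trajectory with a regular crossing, $f(y(t))$ therefore keeps its sign throughout $|t|\le\sqrt\lambda$ once $\lambda$ is small. That sign fixes the direction of crossing, so no trajectory has two regular crossings.

The weight of the trajectories that meet $\alpha=0$ in any other way is at most the remaining absolute flux, which is $\int_{y\notin Y}|f|\,\dd^ny+o(1)$. This can be made arbitrarily small by enlarging $Y$. The weight passing from $\alpha>0$ to $\alpha<0$ consequently tends to $\int\max(-f,0)\,\dd^ny$, and
\begin{equation}\label{prob}
\lim_{\lambda\to0}P_\lambda=\int\min\big(|\chi_+|^2,|\chi_-|^2\big)\,\dd^ny
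\le\prod_{j=1}^n\Big(\frac{2\sigma_{j+}\sigma_{j-}}{\sigma_{j+}^2+\sigma_{j-}^2}\Big)^{1/2},
\end{equation}
with all quantities evaluated at $\alpha=0$. The inequality follows by bounding the minimum by $|\chi_+\chi_-|$.

A fixed relative mismatch in the widths makes the probability of a sudden bounce exponentially small in the number of mismatched modes. Equation (\ref{prob}) is the counterpart, with perturbations, of the homogeneous result of Falciano, Pinto-Neto and Struyve \cite{fps}. Using a different guidance law, they found that the bounce probability is the smaller of the weights of the two branches. Here the minimum is taken separately at each value of the perturbations. These act as the which-way detector of Refs.~\cite{bell,essw}, in line with their known role in decoherence \cite{kiefer}.

Finally, consider the inflationary model of Refs.~\cite{fns,fp}, whose wave function depends on two parameters $h$ and $d$. With $\e=1/h$ and $\alpha_r=d/h$, it corresponds to $S_\pm=-x_\pm^2/2$ and $R_\pm=1$. Our assumptions hold in the wedge $0\le\alpha<\varphi$, where Eq.~(\ref{limit}) becomes
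\begin{equation}
\dot\alpha=\alpha-\varphi\tanh\Lambda,\qquad\dot\varphi=-\varphi+\alpha\tanh\Lambda .
\end{equation}
For $\Lambda=0$ one recovers the trajectories $\alpha=\alpha_0e^t$, $\varphi=\alpha_0e^{-t}$ of those references. Their expansion velocity in cosmic time is proportional to $\alpha e^{-2\alpha}$, so they accelerate while $\alpha<1/2$. If $\alpha_0>1/2$, the wedge contains this whole phase.

We impose the vacuum on both branches along the half-line $\alpha=0$, $\varphi>0$. Since $x_\pm$ is constant along $X_\pm$, the modes are $u_\pm=(2\kappa)^{-1/2}\Phi(\kappa/x_\pm,\alpha)$, where we omit the index $j$ and $\Phi(m,\alpha)$ solves
\begin{equation}
\Phi''+m^2e^{4\alpha}\Phi=0,\qquad\Phi(m,0)=1,\qquad\Phi'(m,0)=-im .
\end{equation}
This function is entire in $m$, with $\Phi=1-im\alpha-m^2(e^{4\alpha}-1-4\alpha)/16+O(m^3)$. For real $m$, $|\Phi|^2$ is even in $m$. Equation (\ref{variance}) then gives
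\begin{equation}\label{spectrum}
2\kappa\langle y^2\rangle_q=1-\frac{\kappa^2}{8}\big(e^{4\alpha}-1-4\alpha-8\alpha^2\big)\frac{\varphi^2+\alpha^2}{(\varphi^2-\alpha^2)^2}+O\Big(\frac{\kappa^4}{(\varphi-\alpha)^4}\Big),
\end{equation}
uniformly for bounded $\alpha$.

For comparison, the vacuum solution of Eq.~(\ref{ms}) on $\alpha=\alpha_0e^t$ is
\begin{equation}
u=\frac{e^{-i\kappa t}}{\sqrt{2\kappa}}\Big[1-\frac{4\kappa^2\alpha}{1-2i\kappa}+O(\alpha^2)\Big],\qquad
2\kappa|u|^2=1-\frac{8\kappa^2\alpha}{1+4\kappa^2}+O(\alpha^2).
\end{equation}
It departs from the vacuum at first order in $\alpha$. Along the same curve $\alpha\varphi=\alpha_0^2$, the departure in Eq.~(\ref{spectrum}) is at most of order $\alpha^4$. The two evolutions are therefore different, but they share the leading behaviour $\langle y^2\rangle\propto1/k$ at long wavelengths. On each branch $v$ is proportional to the curvature perturbation, whose spectrum is then proportional to $k^3\langle y^2\rangle\propto k^2$. The value $n_s=3$ of Ref.~\cite{fp} thus holds throughout the wedge, with entanglement and back-reaction included. We have not continued the calculation across $\alpha=\varphi$, where $X_+$ vanishes.

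\section{Conclusion}

We have derived the joint motion of a quantum background and its perturbations from the Wheeler-DeWitt equation, without the two hypotheses of Ref.~\cite{fp}. For wave functions with two branches, the trajectories converge to the solutions of Eq.~(\ref{limit}), with the bound (\ref{main}). For Gaussian states one needs only the mode functions of the two classical families and a system of ordinary differential equations.

For these states, this answers the question raised in Ref.~\cite{fp} about the effect of entanglement, and the effect is of leading order. In the free field bounce with incoming vacuum, neglecting back-reaction selects a single state, and that state violates Eq.~(\ref{ms}) and creates no particles. Once back-reaction is allowed, the incoming vacuum does not fix the outgoing spectrum. A prediction then requires a boundary condition on the expanding branch, and Eq.~(\ref{prob}) restricts the conditions under which a sudden bounce is probable. For the inflationary model, the corrected equations confirm the blue spectrum during the accelerated phase.

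The analysis has definite limits. It uses the second order Hamiltonian with finitely many modes, and the constant in Eq.~(\ref{main}) depends on those modes, on the state and on the time interval. It does not cover background momenta of order one, which are also used in bouncing models, or models with a fluid clock. For scalar modes with a potential it relies on the rule (\ref{rule}), and we have not proved that other quantisations have the same limit. Caustics and superpositions of three or more branches remain to be studied. In the latter case the relative phases drive one another, and Eq.~(\ref{gamma}) has no direct analogue.

\begin{thebibliography}{99}

\bibitem{mfb} V.~F.~Mukhanov, H.~A.~Feldman and R.~H.~Brandenberger, Phys. Rep. \textbf{215}, 203 (1992).

\bibitem{langlois} D.~Langlois, Class. Quantum Grav. \textbf{11}, 389 (1994).

\bibitem{pinho} E.~J.~C.~Pinho and N.~Pinto-Neto, \emph{Scalar and vector perturbations in quantum cosmological backgrounds}, arXiv:hep-th/0610192.

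\bibitem{fp} F.~T.~Falciano and N.~Pinto-Neto, \emph{Scalar perturbations in scalar field quantum cosmology}, arXiv:0810.3542.

\bibitem{fpv} F.~T.~Falciano, N.~Pinto-Neto and S.~D.~P.~Vitenti, \emph{Scalar field perturbations with arbitrary potentials in quantum backgrounds}, arXiv:1305.4664.

\bibitem{multi} \emph{Hamiltonian formalism for gauge-invariant cosmological perturbations with multiple scalar fields}, arXiv:2503.20886.

\bibitem{review} N.~Pinto-Neto, \emph{The de Broglie-Bohm quantum theory and its application to quantum cosmology}, arXiv:2111.03057.

\bibitem{bacalhau} A.~P.~Bacalhau, N.~Pinto-Neto and S.~D.~P.~Vitenti, Phys. Rev. D \textbf{97}, 083517 (2018).

\bibitem{pinheiro} R.~F.~Pinheiro and N.~Pinto-Neto, \emph{Single field matter bounce with dark energy era: comparison with CMB Planck 2018 data and best fit parameters}, arXiv:2605.14088.

\bibitem{mazde} K.~Mazde, L.~Mickel and P.~Peter, \emph{Quantum cosmological background superposition and perturbation predictions}, arXiv:2508.06231.

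\bibitem{hh} J.~J.~Halliwell and S.~W.~Hawking, Phys. Rev. D \textbf{31}, 1777 (1985).

\bibitem{kiefer} C.~Kiefer, Class. Quantum Grav. \textbf{4}, 1369 (1987).

\bibitem{ktvv} A.~Yu.~Kamenshchik, A.~Tronconi, T.~Vardanyan and G.~Venturi, \emph{Quantum gravity, time, bounces and matter}, arXiv:1804.10075.

\bibitem{bmp} H.~Bergeron, P.~Ma{\l}kiewicz and P.~Peter, \emph{Quantum entanglement and non-Gaussianity in the primordial Universe}, arXiv:2405.09307; see also arXiv:2503.14570.

\bibitem{stv} S.~Sonet, A.~Tronconi and G.~Venturi, \emph{Quantum-cosmological corrections to inflationary spectra from Gaussian wave packets}, arXiv:2608.07164.

\bibitem{fkms} A.~Figalli, C.~Klein, P.~Markowich and C.~Sparber, \emph{WKB analysis of Bohmian dynamics}, arXiv:1202.3134.

\bibitem{appleby} D.~M.~Appleby, \emph{Generic Bohmian trajectories of an isolated particle}, arXiv:quant-ph/9905003.

\bibitem{colistete} R.~Colistete Jr., J.~C.~Fabris and N.~Pinto-Neto, Phys. Rev. D \textbf{62}, 083507 (2000).

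\bibitem{fns} F.~T.~Falciano, N.~Pinto-Neto and E.~S.~Santini, Phys. Rev. D \textbf{76}, 083521 (2007).

\bibitem{bell} J.~S.~Bell, Int. J. Quantum Chem. Symp. \textbf{14}, 155 (1980).

\bibitem{lochak} P.~Lochak and C.~Meunier, \emph{Multiphase Averaging for Classical Systems} (Springer, New York, 1988), which presents the methods of Anosov, Kasuga and Neishtadt.

\bibitem{berndl} K.~Berndl, D.~D\"urr, S.~Goldstein, G.~Peruzzi and N.~Zangh\`{\i}, Commun. Math. Phys. \textbf{173}, 647 (1995).

\bibitem{watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Secs.~13.73--13.74.

\bibitem{fps} F.~T.~Falciano, N.~Pinto-Neto and W.~Struyve, \emph{Wheeler-DeWitt quantization and singularities}, arXiv:1501.04181.

\bibitem{essw} B.-G.~Englert, M.~O.~Scully, G.~S\"ussmann and H.~Walther, Z. Naturforsch. \textbf{47a}, 1175 (1992).

\end{thebibliography}

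\end{document}
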